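\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}

\title{Efficient Algorithms for Fair Division\\ of Indivisible Items among Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to $k$ groups containing $n>k$ agents with additive valuations. Dupr\'e la Tour showed that envy-freeness up to $c$ items (EF$c$) can require $c=\Omega(\sqrt{n-k})$. He proved a nonconstructive upper bound of $O(\sqrt{(n-k)\log k})$ for prime-power $k$, with a further loss depending on the number of items for other $k$, and asked for efficient algorithms.

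We give a deterministic polynomial-time algorithm that attains the optimal bound $c=O(\sqrt{n-k})$ whenever $n-k\ge\log^{2+\varepsilon}n$, for any fixed $\varepsilon>0$. In the remaining range it attains $c=O(\sqrt{n-k}\,\log\log n)$. Both guarantees hold for every $k$, all group sizes, and any number of items. The previous general polynomial-time guarantee was $O(\sqrt n)$.
\end{abstract}

\section{Introduction}

Indivisible resources are often divided among households. Some households are single people, while others are families whose members share one bundle but disagree about its value. A standard goal is envy-freeness up to $c$ items (EF$c$): no agent prefers another group's bundle once at most $c$ items are deleted from it.

Suppose that $n$ agents form $k$ groups. If $n=k$, an EF1 allocation can be computed in polynomial time~\cite{LMMS}. For arbitrary groups, Manurangsi and Suksompong~\cite{MS} used discrepancy theory to compute an EF$c$ allocation with $c=O(\sqrt n)$. Dupr\'e la Tour~\cite{D} identified $t=n-k$ as the parameter that interpolates between these results. Building on~\cite{MM}, he proved that $c=\Omega(\sqrt t)$ is necessary for every choice of group sizes with $k\ge2$ and $t\ge4$. He also proved that $c=O(\min\{t,\sqrt{t\log k}\})$ suffices when $k$ is a prime power. For other $k$, his bound is multiplied by $\log m/\log k$, where $m$ is the number of items.

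That upper bound rests on a topological theorem, and finding an efficient algorithm was left open. For example, when $t=\sqrt n$, the lower bound has order $n^{1/4}$, whereas the polynomial-time guarantee has order $n^{1/2}$.

\paragraph{Upper bound.}
We match the lower bound in polynomial time unless $t$ is polylogarithmically small.

\begin{theorem}\label{thm:main}
Fix $\varepsilon\in(0,1]$. Let $n$ agents with nonnegative additive valuations be partitioned into $k<n$ nonempty groups. A deterministic polynomial-time algorithm computes an EF$c$ allocation of all the items, where
\[
c=\begin{cases}
O\bigl(\sqrt{n-k}\bigr)&\text{if } n-k\ge\log^{2+\varepsilon}n,\\[2pt]
O\bigl(\sqrt{n-k}\,\log\log n\bigr)&\text{otherwise.}
\end{cases}
\]
The implied constants depend only on $\varepsilon$.
\end{theorem}

\paragraph{Proof sketch.}
Call a group of size one an \emph{individual} and any other group a \emph{family}. The families contain at most $2t$ agents, so discrepancy methods can balance their valuations to within $O(\sqrt t)$. There are too many individuals to treat in this way. We let them claim bundles instead, trimming a bundle when it attracts too much envy. Trimming leaves a pool of unallocated items, and each further round on this pool costs another $O(\sqrt t)$. The task is therefore to finish in a constant number of rounds.

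The main step reduces the pool to $k\cdot\mathrm{poly}(t,\log n)$ items in two rounds. The first removes the dependence on $m$. In the second, we grow $k$ bundles in an order dictated by envy. Each bundle follows a fractional bundle that is exactly proportional for all family members, and lags behind it by $O(t\log^3n)$ items. Each bundle also has its own reserve of items, from which this lag can be corrected to within $O(\sqrt t)$. We recompute the correction whenever the bundle is offered to a family, so the errors do not accumulate. Recomputing could hurt the current owner. We therefore carry it out only along a cycle of exchanges that benefits every group on it.

To allocate the remaining pool, we split it into $k$ parts. When $t\ge\log^{2+\varepsilon}n$, these parts can be made so similar for the individuals that only a $t^{-\Omega(1)}$ fraction of each is ever trimmed. A constant number of rounds then suffices. For smaller $t$, a different round allocates a constant fraction of the pool, and we repeat it $O(\log\log n)$ times.

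\medskip
Together with the lower bound of~\cite{D}, Theorem~\ref{thm:main} has two consequences.
\begin{itemize}
\item For $t\ge\log^{2+\varepsilon}n$, the best guarantee achievable in polynomial time is $\Theta(\sqrt t)$. Unlimited computation improves it by at most a constant factor.
\item For smaller $t$, a polynomial-time algorithm comes within a factor $O(\log\log n)$ of the best possible guarantee.
\end{itemize}

We have not been able to remove this last factor in polynomial time. In particular, for prime-power $k$ and $t=o((\log\log n)^2)$, the nonconstructive $O(t)$ bound of~\cite{D} is smaller than ours. Our theorem concerns the group-allocation problem itself. It does not cover the auxiliary model of~\cite{D}, in which $t$ consensus agents are copied into every group.

\subsection{Related work}

The closest works are~\cite{MS,D}. Dupr\'e la Tour and Igarashi~\cite{DI} obtain simultaneous consensus and envy-freeness guarantees beyond additive valuations. Their result is an existence theorem based on necklace splitting, with a bound linear in the number of consensus valuations. Algorithms for a single common valuation appear in~\cite{Bu,BELS}. For proportionality, see~\cite{GY} on small groups and~\cite{SSCK} on nearly tight bounds for arbitrary group sizes.

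We use several existing ideas. The separation of high-valued items comes from~\cite{MS}, and the initial round-robin phase from~\cite{D}. Our rounding lemmas combine partial coloring~\cite{Spencer,LM,LRR} with the recursive splitting of Doerr and Srivastav~\cite{DS}. Trimming is classical in cake cutting; see, for example,~\cite{AM}. Claiming minimal envied sets and exchanging them along cycles follows Chaudhury, Kavitha, Mehlhorn, and Sgouritsa~\cite{CKMS}, who build on~\cite{LMMS}. Our reserves consist of barycentric spanners~\cite{AK}. Finally, we use polytope vertices in the spirit of the proof of the Steinitz lemma in~\cite{GS}; see~\cite{MS26} for another application of that lemma to fair division.

\section{Preliminaries}

An allocation is a partition $(A_1,\dots,A_k)$ of the item set $M$. It is EF$c$ if, for every agent with valuation $u$ in a group $i$ and every group $j$, some $X\subseteq A_j$ with $|X|\le c$ satisfies $u(A_i)\ge u(A_j\setminus X)$. A partial allocation may leave some items unallocated; they form its \emph{pool}.

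Logarithms are in base two. Put $t=n-k$ and $d=4t+1$. Let $\rho=1$ if $t\ge\log^{2+\varepsilon}n$, and $\rho=\log\log n$ otherwise. From now on, $n$ serves only as an upper bound on $k$ and $t$. We may therefore assume that it exceeds a sufficiently large constant depending on $\varepsilon$. Running times count arithmetic operations, as in~\cite{LRR}.

\paragraph{Normalized instances.}
An additive valuation is \emph{normalized} if all its item values lie in $[0,1]$. In a normalized instance, each individual $i$ has a normalized valuation $v_i$. The families, of which there is at least one, share $d$ normalized valuations $w_1,\dots,w_d$, where $w_1(X)=|X|$. Write $w(X)\in\R^d$ for the vector of these values. We extend valuations linearly to fractional bundles $x$, and call $|x|=w_1(x)$ the \emph{mass} of $x$. Vector inequalities are coordinatewise, and a scalar added to a vector is added to every coordinate.

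A partial allocation has \emph{error} at most $D$ if
\[
v_i(A_j)\le v_i(A_i)+D
\qquad\text{and}\qquad
w(A_j)\le w(A_f)+D
\]
for every individual $i$, family $f$, and group $j$. When we combine partial allocations of disjoint item sets, their errors at most add.

\paragraph{Separating high-valued items.}
Let $u$ be a valuation on a nonempty set $P$, and let $L\ge1$ be an integer. Let $Y$ consist of the $\min\{L,|P|\}$ most valuable items, and let $q$ be the least value in $Y$. The \emph{$L$-split} of $u$ is a pair $(y,z)$ of normalized valuations. The first is $y(X)=|X\cap Y|$. The second vanishes on $Y$ and equals $u/q$ elsewhere, with $z=0$ if $q=0$. For all $X\subseteq P$,
\begin{equation}\label{eq:split}
u(X\setminus Y)=q\,z(X),
\qquad
u(X)\ge q\bigl(y(X)+z(X)\bigr).
\end{equation}

\paragraph{Rounding.}
In the next two lemmas we are given $w$ and $r\le2n$ further normalized valuations, called \emph{auxiliary}, on a nonempty set $P$. The proofs are in the appendix.

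\begin{lemma}\label{lem:round}
Given $x\in[0,1]^P$, one can compute in polynomial time a set $X$ with $\{g:x(g)=1\}\subseteq X\subseteq\{g:x(g)>0\}$ such that $\|w(X)-w(x)\|_\infty=O(\sqrt d)$ and, for every auxiliary $v$,
\[
|v(X)-v(x)|\le\min\Bigl\{r+d,\ O\bigl(\sqrt{\log n}\,\log(2|P|)\sqrt{v(P)}\bigr)\Bigr\}.
\]
\end{lemma}

\begin{lemma}\label{lem:partition}
Given $N\le5k$, one can partition $P$ in polynomial time into $N$ possibly empty parts so that every part $H$ and every auxiliary $v$ satisfy
\begin{enumerate}
\item[(a)] $\|w(H)-w(P)/N\|_\infty=O(\sqrt d)$;
\item[(b)] $|v(H)-v(P)/N|\le3(r+d)$;
\item[(c)] $\bigl|\sqrt{v(H)}-\sqrt{v(P)/N}\bigr|=O\bigl(\sqrt{\log n}\,\log(d+|P|/N)\bigr)$.
\end{enumerate}
If $r=0$ and $\kappa$ disjoint subsets of $P$ are given, one can also ensure that each part contains at least $\kappa/N-3(d+1)$ of these subsets entirely.
\end{lemma}

\paragraph{The claiming procedure.}
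We are given disjoint ordered lists of items, a slack $\sigma\ge0$, and participants $i$ with normalized valuations $v_i$ and thresholds $\theta_i\ge0$. Participant $i$ \emph{covets} $X$ if $v_i(X)>\theta_i+\sigma$. A list is \emph{free} if nobody holds a prefix of it.

While some free list is coveted, take its shortest coveted prefix $X$ and give it to a participant $i$ who covets it. She releases whatever she held before, and we set $\theta_i=v_i(X)$.

Thresholds only increase, so nobody claims the same prefix twice. Hence the procedure runs in polynomial time. When $X$ is claimed, nobody covets $X$ without its last item. From then on,
\begin{equation}\label{eq:claim}
v_l(X)\le\theta_l+\sigma+1\qquad\text{for every participant } l.
\end{equation}

\begin{lemma}\label{lem:trim}
Let $H_1,\dots,H_k$ be a partition of $P$ satisfying Lemma~\ref{lem:partition}(a). Suppose that subsets $H_h^-\subseteq H_h$ satisfy $v_i(H_h^-)\le v_i(H_{h'})+\sigma$ for all individuals $i$ and all $h,h'$. Then one can compute in polynomial time a partial allocation of error $\sigma+O(\sqrt d)$ that allocates every item of every $H_h^-$, and in which each bundle lies within one part.
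\end{lemma}

\begin{proof}
List each $H_h$ with the items of $H_h^-$ first. Run the claiming procedure for the individuals, starting from $\theta_i=\min_h v_i(H_h)$. No subset of $H_h^-$ is ever coveted, so every claimed prefix of $H_h$ contains $H_h^-$. At the end, give one whole free list to each group that holds nothing.

Each individual $i$ receives value at least $\theta_i$ and values every bundle at most $\theta_i+\sigma+1$. Each family receives a whole part, so its inequalities follow from Lemma~\ref{lem:partition}(a).
\end{proof}

\section{Proof of the upper bound}

Call a set of items \emph{small} if its size is at most $k(d\log n)^4$. We derive Theorem~\ref{thm:main} from two statements about normalized instances, proved in Sections~\ref{sec:reduce} and~\ref{sec:small}.

\begin{proposition}\label{prop:reduce}
For any set of items, one can compute in polynomial time a partial allocation of error $O(\sqrt d)$ whose pool is small.
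\end{proposition}

\begin{proposition}\label{prop:small}
For any small set $P$, one can compute in polynomial time an allocation of all of $P$ with error $O(\rho\sqrt d)$ such that $w(A_j)\le10\,w(P)/k+O(\rho\sqrt d)$ for every $j$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an integer $D=\Theta(\rho\sqrt d)$ that bounds the total error of one application of Proposition~\ref{prop:reduce} and two applications of Proposition~\ref{prop:small}. Since $n$ is large, $D\le d\log n$.

Run $D$ rounds of round robin among the individuals, each picking a favorite remaining item. Let $F_j$ be the set picked by group $j$, which is empty for a family. If no items remain, every bundle has at most $D$ items and we are done. Otherwise, let $M'$ be the set of remaining items.

For an individual with original valuation $u_i$, let $p_i$ be the value of her last pick. Then $u_i(F_i)\ge Dp_i$, and $v_i=u_i/p_i$ is normalized on $M'$. If $p_i=0$, then $u_i$ vanishes on $M'$ and we take $v_i=0$. For each of the at most $2t$ family members, form the $2Dk$-split of her valuation on $M'$. Let $w$ consist of these valuations and the counting valuation, padded with zero valuations to dimension $d$.

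Let $P$ be the union of the sets $Y$ in these splits. It has at most $4tDk$ items, so it is small. Allocate $P$ by Proposition~\ref{prop:small}, and allocate $M'\setminus P$ by Proposition~\ref{prop:reduce} followed by Proposition~\ref{prop:small}. This gives an allocation $(A_j)$ of $M'$ with error at most $D$. We output the bundles $F_j\cup A_j$.

For an individual $i$ and any group $j$,
\[
u_i(A_j)\le u_i(A_i)+Dp_i\le u_i(F_i\cup A_i),
\]
so deleting $F_j$ eliminates her envy.

Now consider a member of a family $f$, with valuation $u$ and associated $Y,q,y,z$. From the bundle of group $j$, delete $F_j$ and $A_j\cap Y$. Since $Y\subseteq P$ and $|Y|\le2Dk$, the last inequality of Proposition~\ref{prop:small} shows that this deletes $O(D)$ items. If $Y=M'$, nothing remains. Otherwise $|Y|=2Dk$, and averaging $y(A_j)\le y(A_f)+D$ over all $j$ gives $y(A_f)\ge D$. By~\eqref{eq:split},
\[
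u(A_j\setminus Y)=q\,z(A_j)\le q\bigl(z(A_f)+D\bigr)\le u(A_f).
\]
The allocation is therefore EF$c$ with $c=O(D)=O(\rho\sqrt t)$.
\end{proof}

\section{Proof of the pool reduction}\label{sec:reduce}

We first make the number of items polynomial in $n$.

\begin{lemma}\label{lem:poly}
For any set $P$, one can compute in polynomial time a partial allocation of error $O(\sqrt d)$ whose pool has at most $n^4$ items.
\end{lemma}

\begin{proof}
Assume $P\neq\emptyset$ and put $e=3(2k+d)$. For each individual $i$, form the $3ek$-split $(y_i,z_i)$ of $v_i$, with associated $Y_i$ and $q_i$. Apply Lemma~\ref{lem:partition} with $N=k$ and these auxiliary valuations. For each part $H$, let $H^-=H\setminus\bigcup_iY_i$.

If $Y_i=P$, then $v_i(H^-)=0$. Otherwise, Lemma~\ref{lem:partition}(b) gives $y_i(H')\ge2e$ and $z_i(H)\le z_i(H')+2e$ for all parts $H,H'$. By~\eqref{eq:split},
\[
v_i(H^-)\le q_iz_i(H)\le q_i\bigl(z_i(H')+y_i(H')\bigr)\le v_i(H').
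\]
Lemma~\ref{lem:trim} with $\sigma=0$ leaves a pool inside $\bigcup_iY_i$, of size at most $3ek^2\le n^4$.
\end{proof}

The second round uses $k$ \emph{containers}, which will be passed between groups. The next lemma supplies items to them in nearly exact proportions, whatever the order of their requests. We number the requests of each container separately, starting from $1$.

\begin{lemma}\label{lem:supply}
There is an integer $\Delta=O(d\log^3n)$, depending only on $d$ and $n$, with the following property. Let $K$ be a set with $1\le|K|\le n^4$, and put $\bar w=w(K)/|K|$. There is a polynomial-time procedure that answers adaptively chosen requests from $k$ containers. It either serves a request by delivering a possibly empty set of new items of $K$, or declares exhaustion. It serves at most $|K|$ requests, and labels each delivered item with a positive integer, its \emph{start}.

If a container has been served $\alpha$ times and has received the set $C$, then:
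\begin{enumerate}
\item[(a)] $w(C)+w(\phi)=\alpha\bar w$ for a known $\phi\in\R_{\ge0}^K$ of mass at most $\Delta$.
\item[(b)] For every integer $0\le b\le\alpha$, the set $C^{>b}$ of items of $C$ with start greater than $b$ satisfies $w(C^{>b})\le(\alpha-b)\bar w$. At most $\Delta$ items of $C\setminus C^{>b}$ were delivered after request $b$.
\end{enumerate}
Each delivery has at most $\Delta+1$ items. At exhaustion, at most $k(\Delta+4)$ items are undelivered.
\end{lemma}

\begin{proof}
Call an entry of a vector \emph{fractional} if it lies strictly between $0$ and $1$. Put $\Phi=2d(1+\lceil4\log n\rceil)$.

\begin{claim}\label{cl:portions}
Let $z\in[0,1]^K$ have integer mass $\mu\ge1$, at most $d$ fractional entries, and $w(z)=\mu\bar w$. In polynomial time, we can write $z=z_1+\dots+z_\mu$, where each \emph{portion} $z_p$ is nonnegative with $w(z_p)=\bar w$, and each sum of consecutive portions has at most $\Phi$ fractional entries.
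\end{claim}

\begin{proof}
If $\mu>1$, take a vertex $x$ of
\[
\{x:0\le x\le z,\ w(x)=\lfloor\mu/2\rfloor\bar w\}.
\]
This polytope is nonempty because it contains a multiple of $z$. At most $d$ items are split, in the sense that $0<x(g)<z(g)$. Repeat this operation on $x$ and on $z-x$ until all masses are $1$, listing the portions of $x$ first.

Fix a prefix of the resulting list. At most $\lceil\log\mu\rceil$ recursive calls have portions both inside and outside it. The prefix sum can be fractional only at items that are split in these calls or are fractional in $z$. There are at most $\Phi/2$ such items. Finally, a sum of consecutive portions is a difference of two prefix sums.
\end{proof}

The procedure runs in epochs. Each begins with a vector $z\in[0,1]^K$ of integer mass $\mu$, with $w(z)=\mu\bar w$ and at most $d$ fractional entries. Initially $z$ is the all-ones vector. If $\mu<4k$, declare exhaustion. Otherwise apply Claim~\ref{cl:portions} and put $\ell=\lfloor\mu/(4k)\rfloor$.

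During the epoch, we assign disjoint intervals of portions to containers, from left to right. The successive intervals of each container have lengths $\ell,2\ell,4\ell,\dots$. A request uses the next portion in the container's current interval. If there is no such portion, the container first receives a new interval. An item is delivered when its total share in the used portions of the current interval reaches $1$. Its start is the first request that used a positive share of it from this interval.

If a new interval does not fit, the epoch ends and all intervals are closed. Let $z'$ be the sum of all unused portions, whether assigned or not. The next epoch begins with a vertex of
\[
\{x\in[0,1]^K:\operatorname{supp}x\subseteq\operatorname{supp}z',\ w(x)=w(z')\},
\]
and the pending request is passed to it. This vertex has at most $d$ fractional entries. A delivered item has share zero in all unused portions and all other intervals, so no item is delivered twice.

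Suppose that $U$ portions have been used when an epoch ends. If a container has asked for $i+1$ intervals, it has used up the first $i$. The total length it has asked for is $\ell(2^{i+1}-1)=2\ell(2^i-1)+\ell$. Summing over containers, and including the interval that did not fit, gives
\[
\mu<2U+k\ell\le2U+\mu/4.
\]
Thus the mass falls to at most $5\mu/8$. There are $O(\log n)$ epochs, and each container receives $O(\log n)$ intervals per epoch. Let $\Delta$ be $\Phi$ times this $O(\log^2n)$ bound on the number of intervals of a container.

For (a), sum the used portions of each interval of the container, and let $\phi$ be the sum of the fractional parts of these vectors. Each interval contributes mass at most $\Phi$. For (b), every item of $C^{>b}$ has a full unit of share in the portions used at requests $b+1,\dots,\alpha$, which proves the inequality. An item that starts by request $b$ but is delivered later is fractional in the used part of the interval that served request $b$. There are at most $\Phi$ such items.

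The first coordinate of (a) gives $\alpha-\Delta\le|C|\le\alpha$, so each delivery has at most $\Delta+1$ items. Each served request consumes one unit of mass. Hence at most $|K|$ requests are served, and at exhaustion more than $|K|-4k$ have been served. At that point at most $4k+k\Delta$ items are undelivered.
\end{proof}

The lag $\phi$ in Lemma~\ref{lem:supply}(a) is too large to ignore. We correct it using reserves. We need the following result of Awerbuch and Kleinberg~\cite{AK}: from any finite collection of vectors in $\R^d$, one can select in polynomial time at most $d$ vectors such that every vector in the collection is a linear combination of them with coefficients in $[-2,2]$. Such a selection is called a \emph{spanner}. If the collection does not span $\R^d$, the result is applied within its span.

\begin{lemma}\label{lem:reserve}
Put $\kappa=k(4\Delta+3d+3)$ and suppose $|P|>d\kappa$. One can compute in polynomial time disjoint sets $R_1,\dots,R_k\subseteq P$ of total size at most $d\kappa$, and a vector $\pi\ge0$, with the following property. Let $K=P\setminus\bigcup_jR_j$. For every $j$ and every $\phi\in\R_{\ge0}^K$ of mass at most $\Delta$, one can compute in polynomial time a set $E\subseteq R_j$ with
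\[
\|w(E)-\pi-w(\phi)\|_\infty=O(\sqrt d).
\]
\end{lemma}

\begin{proof}
Repeat $\kappa$ times: select a spanner of the vectors $w(g)$ of the remaining items, and remove its items. Let $R$ be the set of removed items. By Lemma~\ref{lem:partition}, partition $R$ into $R_1,\dots,R_k$ so that each part contains at least $4\Delta$ whole spanners and has $w$-value within $O(\sqrt d)$ of $w(R)/k$. Put $\pi=w(R)/(2k)$.

Choose $4\Delta$ spanners in $R_j$. Each such spanner $Q$ was selected from a superset of $K$. We can therefore write $w(\phi)=\sum_{g\in Q}c_gw(g)$ with $|c_g|\le2\Delta$. Set $x(g)=1/2+c_g/(4\Delta)$ on the chosen spanners, and $x(g)=1/2$ on the rest of $R_j$. Then $x\in[0,1]^{R_j}$ and $w(x)=w(R_j)/2+w(\phi)$. Round $x$ by Lemma~\ref{lem:round}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
By Lemma~\ref{lem:poly}, it suffices to treat a set $P$ with $|P|\le n^4$. If $|P|\le d\kappa=O(kd^2\log^3n)$, then $P$ is already small. Otherwise apply Lemma~\ref{lem:reserve}, and run the procedure of Lemma~\ref{lem:supply} on $K$.

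Container $j$ has reserve $R_j$. Its \emph{level} $\alpha_j$ is the number of its requests served so far, and $C_j$ is the set delivered to it. Put $\tau(\alpha)=\pi+\alpha\bar w$. By Lemmas~\ref{lem:supply}(a) and~\ref{lem:reserve}, there is $D_0=O(\sqrt d)$ such that, at any time, we can compute $E_j\subseteq R_j$ with
\begin{equation}\label{eq:correct}
\|w(C_j\cup E_j)-\tau(\alpha_j)\|_\infty\le D_0.
\end{equation}

\paragraph{The state.}
Each group owns one container. Container $j$ has a \emph{content} $A_j\subseteq C_j\cup R_j$, which is its owner's current bundle. It also stores a set $S_j$ and an integer $b_j\le\alpha_j$, recording its latest correction. Its \emph{target} is
\[
B_j=S_j\cup C_j^{>b_j}.
\]
The target omits late deliveries that started by request $b_j$, because the reserve items in $S_j$ may already compensate for them.

Each family has an integer \emph{rank}, and $a$ denotes the smallest rank. A container is \emph{low} if $\alpha_j\le a$, and \emph{full} otherwise. Let $\theta_i$ be individual $i$'s value for her current bundle. She covets $X$ if $v_i(X)>\theta_i+1$. Initially $A_j=S_j=C_j=\emptyset$ and $\alpha_j=b_j=0$ for all $j$, and all ranks are $-1$.

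\paragraph{Growth step.}
Suppose that some low container $j$ has a target that nobody covets. Set $A_j=B_j$, and then issue a request for $j$. If exhaustion is declared, stop and output the contents.

\paragraph{Exchange step.}
If no growth step is possible, define an \emph{offer} and a \emph{claimant} for every container $j$.
\begin{itemize}
\item If $j$ is low, start from $A_j$ and add the items of $B_j\setminus A_j$ one at a time. The offer is the first coveted set in this sequence. It exists because $B_j$ is coveted.
\item If $j$ is full, compute $E_j$ as in~\eqref{eq:correct}. Start from $A_j\cap K$, add the items of $C_j\setminus A_j$ one at a time, and then add those of $E_j$ one at a time. The offer is the first coveted set, or $C_j\cup E_j$ if none is coveted.
\end{itemize}
In both cases the sequence includes its starting set. The claimant is an individual who covets the offer, or a family of rank $a$ if there is no such individual.

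Draw an arc from each group to the claimant of its container. Every group has one outgoing arc, so there is a directed cycle, possibly a loop. For every arc on this cycle, replace the content of the container by its offer, and give the container to its claimant. All other containers stay unchanged. Each family on the cycle gets rank $a+1$. For each full container $j$ on the cycle, set
\[
(S_j,b_j)=
\begin{cases}
(\emptyset,0)&\text{if its new content $A_j$ is a subset of $C_j$,}\\
(A_j,\alpha_j)&\text{otherwise.}
\end{cases}
\]

\begin{claim}\label{cl:invariants}
The following statements hold throughout.
\begin{enumerate}
\item[(i)] All levels and ranks are at most $a+1$.
\item[(ii)] $A_j\subseteq B_j$ and $w(S_j)\le\tau(b_j)+D_0$. Moreover, $S_j\cap K$ is the set delivered at the first $b_j$ requests of $j$.
\item[(iii)] A family of rank $b\ge0$ owns a content $A$ with $w(A)\ge\tau(b)-D_0$.
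\item[(iv)] No $\theta_i$ decreases, and $v_i(A_j)\le\theta_i+2$ for all $i,j$.
\item[(v)] $|C_j\setminus A_j|\le2\Delta+1$.
\end{enumerate}
\end{claim}

\begin{proof}
All five hold initially. Statement (i) persists because $a$ never decreases, only low containers issue requests, and ranks are raised only to $a+1$.

For (ii), the new content of a low container lies in its target, and a request can only enlarge the target. Consider a full container on the cycle. If its new content lies in $C_j$, then the new target is $C_j$, and $w(S_j)=0\le\tau(0)$. Otherwise $C_j\subseteq A_j\subseteq C_j\cup E_j$, by the order in which items were added. Then (ii) follows from~\eqref{eq:correct}.

For (iii), a family on the cycle receives $C_j\cup E_j$ from a full container. Its level is $a+1$ by (i), so~\eqref{eq:correct} applies. At all other times, a family's bundle can only grow.

For (iv), an individual's bundle either grows or is replaced by a set she covets. Every new content is a subset of an old content, an uncoveted set, or an uncoveted set plus one item. Each of these has value at most $\theta_i+2$.

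For (v), an exchange never removes an item of $K$ from a container. After a growth step, $C_j\setminus A_j$ consists of the new delivery and the items that the target omitted. The delivery has at most $\Delta+1$ items. By (ii), the omitted items were delivered after request $b_j$ and have start at most $b_j$. By Lemma~\ref{lem:supply}(b), there are at most $\Delta$ of them.
\end{proof}

There are at most $|K|+1$ growth steps. Each exchange increases some $\theta_i$ or some rank by at least $1$, and these quantities never exceed $|P|$. The process therefore stops after polynomially many steps.

It stops at a low container, so $a\ge0$ at that time. By Claim~\ref{cl:invariants} and Lemma~\ref{lem:supply}(b), every container satisfies
\[
w(A_j)\le w(S_j)+w(C_j^{>b_j})\le\tau(\alpha_j)+D_0\le\tau(a)+1+D_0.
\]
Every family has a bundle of $w$-value at least $\tau(a)-D_0$. Together with Claim~\ref{cl:invariants}(iv), this bounds the error by $\max\{2,2D_0+1\}=O(\sqrt d)$.

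An unallocated item is a reserve item, an undelivered item, or a member of some $C_j\setminus A_j$. Their number is at most
\[
d\kappa+k(\Delta+4)+k(2\Delta+1)=O(kd^2\log^3n),
\]
so the pool is small.
\end{proof}

\section{Proof of the bound for small pools}\label{sec:small}

A \emph{$\beta$-round} on $P$ is a partial allocation of $P$ with error $O(\sqrt d)$ whose bundles $A_j$ and pool $P'$ satisfy
\[
w(A_j)\le w(P)/k+O(\sqrt d),
\qquad
w(P')\le\beta\,w(P)+O(k\sqrt d).
\]
We give one construction for each case of Theorem~\ref{thm:main}. Put $\delta=\varepsilon/(8+4\varepsilon)$.

\begin{lemma}\label{lem:fast}
If $t\ge\log^{2+\varepsilon}n$, then a $d^{-\delta}$-round on any small set $P$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Put $\beta=d^{-\delta}$ and $\gamma=\sqrt{\log n}\,\log d$. Since $d\ge\log n$, we have $|P|/k\le d^8$. Use the individuals' valuations as the auxiliary valuations, and partition $P$ into $k$ parts by Lemma~\ref{lem:partition}. For each part $H$, round the constant vector $\beta$ on $H$ to a set $T\subseteq H$ by Lemma~\ref{lem:round}. Let $H^-=H\setminus T$.

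Fix an individual $i$ and parts $H,H'$, and write $b=\sqrt{v_i(H)}$. Lemma~\ref{lem:partition}(c) gives $\sqrt{v_i(H')}\ge b-O(\gamma)$, and hence $v_i(H')\ge b^2-O(\gamma b)$. As $|H|=O(d^8)$, Lemma~\ref{lem:round} gives $v_i(H^-)\le(1-\beta)b^2+O(\gamma b)$. Therefore
\[
v_i(H^-)-v_i(H')\le-\beta b^2+O(\gamma b)\le O(\gamma^2/\beta).
\]
Our assumption implies $\log n\le d^{1/(2+\varepsilon)}=d^{1/2-2\delta}$, so
\[
\gamma^2/\beta\le d^{1/2-\delta}\log^2d=O(\sqrt d).
\]
Apply Lemma~\ref{lem:trim} with $\sigma=O(\sqrt d)$. Each bundle lies in one part. The pool lies in the union of the sets $T$, each of which satisfies $w(T)\le\beta w(H)+O(\sqrt d)$.
\end{proof}

\begin{lemma}\label{lem:slow}
For every $t\ge1$, a $(9/10)$-round on any set $P$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Partition $P$ into $5k$ parts by Lemma~\ref{lem:partition}. Let $h\le k$ be the number of individuals. Run the claiming procedure on these parts, with two copies of each individual, slack $0$, and initial thresholds $0$.

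Let $X_i$ and $X_i'$ be the sets held at the end by the copies of $i$, where a copy holding nothing has the empty set. Name them so that $v_i(X_i)\le v_i(X_i')$. Give $X_i$ to $i$, and put $\theta_i=v_i(X_i)$. By~\eqref{eq:claim}, $v_i(X_l)\le\theta_i+1$ for all $i,l$. At least $3k$ parts are free, and each has value at most $\theta_i$ for every $i$. Call these parts \emph{cheap}.

Using distinct cheap parts, form the following new lists. For each individual $i$, the list $L_i$ consists of one cheap part followed by $X_i'$. There are also $k$ \emph{extra} lists, each consisting of one cheap part followed by another. Run the claiming procedure on the new lists with slack $0$, starting from the holdings $X_i$ and thresholds $\theta_i$.

Suppose that it stops with fewer than $h/2$ individuals holding prefixes of new lists. Then fewer than $h/2$ lists are occupied, while more than $h/2$ individuals still hold their original sets. Thus some $i$ still holds $X_i$ and has $L_i$ free. Give her all of $L_i$ in place of $X_i$, set $\theta_i=v_i(L_i)$, and resume the procedure. Her threshold does not decrease, since $X_i'\subseteq L_i$. Nobody covets $L_i$, since the procedure had stopped. An individual who holds a prefix of a new list holds one from then on, so we intervene at most $h$ times.

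Eventually, no free list is coveted and at least $h/2$ individuals hold prefixes of new lists. At least $k-h$ extra lists are free; give one to each family. Every individual now has envy at most $1$. Every bundle lies within two of the original parts, and every family has two whole parts. The error is therefore $O(\sqrt d)$, and $w(A_j)\le2w(P)/(5k)+O(\sqrt d)$.

Cheap parts are never coveted, so every held prefix of a new list contains a whole cheap part. Hence at least $h/2+(k-h)\ge k/2$ parts are allocated entirely. Their total value is at least $w(P)/10-O(k\sqrt d)$, which gives the bound on the pool.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Repeatedly apply Lemma~\ref{lem:fast} if $t\ge\log^{2+\varepsilon}n$, and Lemma~\ref{lem:slow} otherwise. In both cases $\beta\le9/10$, since $n$ is large. The pool $P_s$ after $s$ rounds satisfies
\begin{equation}\label{eq:decay}
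w(P_s)\le\beta^sw(P)+O(k\sqrt d).
\end{equation}
In the first case, $|P|/k\le d^8$, so $\lceil8/\delta\rceil$ rounds leave $O(k\sqrt d)$ items. In the second, $|P|/k\le\log^{O(1)}n$, so $O(\log\log n)$ rounds do. Distribute the remaining items as evenly as possible, adding $O(\sqrt d)$ items to each bundle.

There are $O(\rho)$ rounds, so the total error is $O(\rho\sqrt d)$. Summing the bundle bounds over the rounds and using~\eqref{eq:decay} gives $w(A_j)\le10\,w(P)/k+O(\rho\sqrt d)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{Journal of Computer and System Sciences}, 2008.

\bibitem{AM} H.~Aziz and S.~Mackenzie. A discrete and bounded envy-free cake cutting protocol for any number of agents. In \emph{FOCS}, 2016.

\bibitem{BELS} S.~Barman, S.~Ebadian, M.~Latifian, and N.~Shah. Fair division with market values. arXiv:2410.23137, 2024.

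\bibitem{Bu} X.~Bu, Z.~Li, S.~Liu, J.~Song, and B.~Tao. Fair division with allocator's preference. In \emph{WINE}, 2023.

\bibitem{CKMS} B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 2021.

\bibitem{DS} B.~Doerr and A.~Srivastav. Multicolour discrepancies. \emph{Combinatorics, Probability and Computing}, 2003.

\bibitem{D} M.~Dupr\'e la Tour. Bad news for couples: Bounds for fair division of indivisible items among groups. arXiv:2601.01012, 2026.

\bibitem{DI} M.~Dupr\'e la Tour and A.~Igarashi. From cake-cutting and necklace-splitting to fair division of indivisible items. arXiv:2608.04340, 2026.

\bibitem{GY} P.~G\"olz and H.~Yaghoubizade. Fair division among couples and small groups. arXiv:2508.13432, 2025.

\bibitem{GS} V.~S. Grinberg and S.~V. Sevastyanov. Value of the Steinitz constant. \emph{Functional Analysis and Its Applications}, 1980.

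\bibitem{LRR} A.~Levy, H.~Ramadas, and T.~Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. In \emph{IPCO}, 2017. arXiv:1611.08752.

\bibitem{LMMS} R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem{LM} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM Journal on Computing}, 2015.

\bibitem{MM} P.~Manurangsi and R.~Meka. Tight lower bound for multicolor discrepancy. In \emph{SOSA}, 2026.

\bibitem{MS} P.~Manurangsi and W.~Suksompong. Almost envy-freeness for groups: Improved bounds via discrepancy theory. \emph{Theoretical Computer Science}, 2022.

\bibitem{MS26} P.~Manurangsi and W.~Suksompong. Two fish with one net: Temporal fair division and reconfiguration. arXiv:2611.36179, 2026.

\bibitem{SSCK} A.~Shekhovtsov, G.~Sokolov, M.~Cherniavskii, and A.~Kupavskii. Nearly tight bounds for proportional group fair divisions and one-sided discrepancy. arXiv:2609.03682, 2026.

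\bibitem{Spencer} J.~Spencer. Six standard deviations suffice. \emph{Transactions of the American Mathematical Society}, 1985.

\end{thebibliography}

\appendix
\section{Missing proofs of the rounding lemmas}

We use the deterministic version of the Lovett--Meka partial coloring theorem. The form below follows from~\cite[Theorem~1]{LRR} by rescaling and including each vector with both signs.

\begin{theorem}[\cite{LM,LRR}]\label{thm:partial}
Let $\nu$ be at least a sufficiently large absolute constant. Let $x\in[0,1]^\nu$, let $a_1,\dots,a_N\in\R^\nu$, and let $\lambda_1,\dots,\lambda_N\ge0$ satisfy $\sum_i\exp(-\lambda_i^2/16)\le\nu/64$. A deterministic polynomial-time algorithm finds $x'\in[0,1]^\nu$, with at least half its entries in $\{0,1\}$, such that
\[
|\langle a_i,x'-x\rangle|=O(\lambda_i\|a_i\|_2)\qquad\text{for all } i.
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
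We never change an integral entry. First move to a vertex of the subset of the cube that preserves these entries and all $r+d$ valuations. At most $r+d$ entries remain fractional, so any subsequent rounding changes each valuation by at most $r+d$.

Now repeatedly apply Theorem~\ref{thm:partial} to the fractional entries, whose current number we denote by $\nu$. For each auxiliary valuation take $\lambda=4\sqrt{\ln(256n)}$. For each coordinate of $w$, take $\lambda=0$ if $\nu\ge128d$, and $\lambda=4\sqrt{\ln(128d/\nu)}$ otherwise. Each of these two classes contributes at most $\nu/128$ to the sum in the theorem. When $\nu$ falls below the absolute constant, round the remaining entries arbitrarily.

A coordinate of $w$ is unchanged in a step with $\nu\ge128d$. In any other step it changes by $O(\sqrt{\nu\ln(128d/\nu)})$. Since $\nu$ at least halves each time, the total change is
\[
O\Bigl(1+\sum_{i\ge0}\sqrt{d\,2^{-i}(i+1)}\Bigr)=O(\sqrt d).
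\]
An auxiliary valuation has Euclidean norm at most $\sqrt{v(P)}$. It therefore changes by $O(\sqrt{v(P)\log n})$ in each of at most $\log(2|P|)$ steps. By Cauchy--Schwarz, the final rounding changes it by $O(\sqrt{v(P)})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
To divide a set $X$ into $N'\ge2$ parts, put $p=\lfloor N'/2\rfloor/N'$ and round the constant vector $p$ on $X$ by Lemma~\ref{lem:round}. Recursively divide the resulting set into $\lfloor N'/2\rfloor$ parts, and its complement into $\lceil N'/2\rceil$ parts. An empty set is divided into empty parts.

Fix a final part $H$. Let $H=X_0\subseteq X_1\subseteq\dots\subseteq X_l=P$ be its ancestors, and let $N_i$ be the number of parts into which $X_i$ is divided. Then $N_0=1$ and $3/2\le N_{i+1}/N_i\le3$. In particular, $\sum_i1/N_i\le3$.

If a valuation $u$ has rounding error at most $e_i$ when $X_{i+1}$ is split, then
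\begin{equation}\label{eq:average}
\left|\frac{u(X_i)}{N_i}-\frac{u(X_{i+1})}{N_{i+1}}\right|\le\frac{e_i}{N_i}.
\end{equation}
Summing with $e_i=O(\sqrt d)$ proves (a), and summing with $e_i=r+d$ proves (b).

For (c), put $s=d+|P|/N$ and $a_i=v(X_i)/N_i$. Applying~\eqref{eq:average} to the counting valuation gives $|X_i|=O(N_is)=O(3^is)$. Lemma~\ref{lem:round} and~\eqref{eq:average} then give
\[
|a_i-a_{i+1}|
=O\left(\frac{\sqrt{\log n}\,(i+\log s)}{\sqrt{N_i}}\right)\sqrt{a_{i+1}}.
\]
If $a_{i+1}=0$, then $a_i=0$. Otherwise $|\sqrt{a_i}-\sqrt{a_{i+1}}|\le|a_i-a_{i+1}|/\sqrt{a_{i+1}}$. Since $N_i\ge(3/2)^i$, summing over $i$ yields $|\sqrt{a_0}-\sqrt{a_l}|=O(\sqrt{\log n}\,\log s)$.

For the last assertion, we change the vector that is rounded. Suppose that $X$ contains $\kappa'$ of the given subsets entirely. Choose weights $x_Q\in[0,1]$ for these subsets with
\[
\sum_Qx_Q=p\kappa',
\qquad
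\sum_Qx_Qw(Q)=p\sum_Qw(Q).
\]
The constant choice $x_Q=p$ is feasible, and a vertex solution has at most $d+1$ fractional weights. Give weight $x_Q$ to each item of $Q$, and weight $p$ to every other item of $X$. This vector still has $w$-value $p\,w(X)$, so the proof of (a) is unchanged.

Rounding preserves integral entries. The two sides of the split therefore contain at least $p\kappa'-(d+1)$ and $(1-p)\kappa'-(d+1)$ whole subsets, respectively. In passing from $X_{i+1}$ to $X_i$, the number of whole subsets per part falls by at most $(d+1)/N_i$. The total loss is at most $3(d+1)$.
\end{proof}

\end{document}
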